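# Minimal covers of totally categorical structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the automorphism group of a finite cover of a totally categorical structure $W$. We show that $\Gamma$ has only finitely many conjugacy classes of minimal closed subgroups projecting onto $\operatorname{Aut}(W)$, and we parametrise these classes by subgroups of a finite group. There is no restriction on $W$ or on the fibre groups. The finiteness persists for affine covers and for towers of covers. The proof combines the dual Ramsey theorem, Higman's lemma and coordinatisation.

## 1. Introduction and background on finite covers

By theorems of Zilber [Z] and of Cherlin, Harrington and Lachlan [CHL], a totally categorical structure is assembled from a pure set, or a projective space over a finite field, by a finite sequence of finite and affine covers. These theorems leave open which covers occur. That is an extension problem for permutation groups, and we first recall its terminology; [EIM] is a survey.

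Structures are countably infinite, and permutation groups carry the topology of pointwise convergence. An action is *smooth* if its point stabilisers are open, and *oligomorphic* if it has finitely many orbits on $n$-tuples for every $n$.

Let $G=\operatorname{Aut}(W)$. A *finite cover* of $W$ consists of a finite-to-one surjection $C\to W$ and a closed group $\Gamma\le\operatorname{Sym}(C)$ which permutes the fibres and induces $G$ on $W$. It gives an exact sequence
$$1\to K\to\Gamma\xrightarrow{\mu}G\to1$$
in which the *kernel* $K$ is compact and $\mu$ is open and closed. The groups induced by $K$ on the fibres are the *binding groups*.

As in [EP], a closed subgroup $\Sigma\le\Gamma$ is *full* if $\mu(\Sigma)=G$, and *minimally full* if it is minimal with this property. Every full $\Sigma$ has the form $(\Sigma\cap K)\Sigma_0$ with $\Sigma_0$ minimally full. So the classification of covers has two halves: finding the kernels, and finding the minimally full subgroups. This paper concerns the second half.

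Earlier work has proceeded one kernel at a time, mostly through cohomology.

- Ahlbrandt and Ziegler [AZ2] analysed covers of the projective space over $\mathbb F_2$, and Hodges and Pillay [HP] developed their method.
- Evans [E] showed, for a class of structures including the primitive totally categorical ones, that a kernel determines a cover up to finitely many possibilities.
- Evans and Rashwan [ER] bounded the number of full subgroups for tuples from a pure set and nilpotent fibre groups.
- Evans and Pastori [EP] used $H^2_c$ to find the minimally full subgroups of one non-split cover of the $k$-subsets of a pure set. Their argument rests on a complete, finite list of kernels.

Over a projective space no finite list exists. Already for fibres of size two, the Reed–Muller codes give infinitely many kernels. We show that the minimally full subgroups nevertheless come from a single extension of finite groups, for every totally categorical $W$.

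Let $H$ be the automorphism group of the ordered atomless Boolean algebra $\mathbb B$ (Section 3), and let $H_A$ be the pointwise stabiliser of a finite subalgebra $A$.

**Theorem 1.1.** *Let $W$ be totally categorical and $G=\operatorname{Aut}(W)$. There are a continuous homomorphism $\sigma:H\to G$ and a finite $A\le\mathbb B$ such that $Z=C_G(\sigma(H_A))$ is finite and $G=\overline{\langle\sigma(H),Z\rangle}$. Moreover, the following hold for every finite cover $\Gamma$ of $W$.*

1. *The map $\sigma$ lifts to $s:H\to\Gamma$, and $\widetilde Z=C_\Gamma(s(H_A))$ is a finite group mapping onto $Z$.*
2. *Every full subgroup contains a conjugate of one of the full subgroups $\overline{\langle s(H),T\rangle}$, where $T\le\widetilde Z$ and $\mu(T)=Z$.*
3. *If the binding groups have order at most $m$, then $\Gamma$ has at most $m^c$ conjugacy classes of minimally full subgroups. The constant $c$ depends only on $W$.*

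All covers with given fibre sizes are full subgroups of one cover, namely $\prod_w\operatorname{Sym}(C_w)\rtimes G$. Hence **a totally categorical structure has only finitely many minimal finite covers with fibres of bounded size**. As far as we know, this is new even for Grassmannians of projective spaces. An exact parametrisation is in Theorem 2.3, and uniform bounds on cohomology are in Corollary 5.4.

The finiteness extends to the covers with infinite fibres which occur in the structure theory.

**Theorem 1.2.** *Let $M$ be totally categorical and let $W\subseteq M^{eq}$ be infinite and $\emptyset$-definable. Consider the totally categorical expansions of $M$ which induce no new structure on $W$. There are finitely many of these such that each of the others is, up to an automorphism of $M$, a reduct of one of them.*

Countable categoricity alone would not suffice. There are oligomorphic groups $G$ with infinitely many continuous homomorphisms to $\mathbb Z_2$ (see [EH]). Their graphs are pairwise non-conjugate minimally full subgroups of the cover $\mathbb Z_2\times G$.

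Two ideas in the proof come from elsewhere. Using extreme amenability to replace an arbitrary map by a symmetric one is the method of canonical functions [BPT]. Controlling kernels by leading terms and Higman's lemma goes back to [AZ1] and [Hr]; for the category used here, see [SS].

Theorem 1.1 follows from Theorems 2.3 and 5.3. Theorem 1.2 is proved in Section 5.3.

## 2. Full subgroups and extreme amenability

A topological group is *extremely amenable* if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. Such a group acts trivially on every finite smooth set. A *lift* of a homomorphism always means a continuous homomorphic lift. We use freely that continuous surjective homomorphisms of Polish groups are open.

The first lemma is a general form of Ivanov's theorem [I] that finite covers of $(\mathbb Q,<)$ split.

**Lemma 2.1.** *Let $\mu:\Gamma\to G$ be a continuous surjection of closed permutation groups with compact kernel $K$. Let $L$ be extremely amenable and $\sigma:L\to G$ a continuous homomorphism. Then $\sigma$ lifts to $\Gamma$, and any two lifts are conjugate under $K$.*

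*Proof.* The $K$-orbits on the domain of $\Gamma$ are finite. Let $O$ be the compact space of all ways of linearly ordering each of them. Then $K$ acts freely on $O$, and $G$ acts continuously on $O/K$. Choose $o\in O$ whose $K$-orbit is fixed by $L$.

Above $\sigma(h)$ there is a unique element $s(h)$ fixing $o$, and $s$ is a homomorphism. If $\sigma(h)$ fixes a $K$-orbit of the domain, then $s(h)$ fixes that orbit pointwise. So $s$ is continuous.

Given another lift $s'$, let $h\in L$ act on $K$ by $x\mapsto s'(h)\,x\,s(h)^{-1}$. A fixed point conjugates $s$ to $s'$. ∎

**Lemma 2.2.** *Let $\mu:\Gamma\to G$ be a continuous surjective homomorphism and $s$ a lift of $\sigma:L\to G$. If all lifts of $\sigma$ are conjugate under $\ker\mu$, then $\mu$ maps $C_\Gamma(s(L))$ onto $C_G(\sigma(L))$.*

*Proof.* If $\mu(\gamma)$ centralises $\sigma(L)$, then $\gamma s\gamma^{-1}$ is a lift of $\sigma$. So it equals $xsx^{-1}$ for some $x\in\ker\mu$, and $x^{-1}\gamma$ centralises $s(L)$. ∎

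The centraliser of an oligomorphic group is finite, since the graph of each of its elements is a union of orbits on pairs.

For the next theorem, let $L\le H$ be any extremely amenable groups and $\sigma:H\to G=\operatorname{Aut}(W)$ a continuous homomorphism. Assume that $\sigma(L)$ is oligomorphic and that
$$G=\overline{\langle\sigma(H),Z\rangle},\qquad\text{where } Z=C_G(\sigma(L)).\tag{1}$$
Given a finite cover $\Gamma$ with kernel $K$, fix a lift $s$ of $\sigma$ and put $\widetilde Z=C_\Gamma(s(L))$. For $T\le\widetilde Z$ with $\mu(T)=Z$, put
$$\Sigma(T)=\overline{\langle s(H),T\rangle}.$$
This subgroup is full, because $\mu$ is closed. Call $T$ *saturated* if also $\Sigma(T)\cap\widetilde Z=T$.

**Theorem 2.3.** *The group $\widetilde Z$ is finite and maps onto $Z$. Every full subgroup contains a conjugate of $\Sigma(T)$ for some minimal saturated $T$. The map $T\mapsto\Sigma(T)$ induces a bijection between*

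- *the $C_K(s(H))$-conjugacy classes of minimal saturated subgroups of $\widetilde Z$, and*
- *the $\Gamma$-conjugacy classes of minimally full subgroups of $\Gamma$.*

*If $L$ has $n$ orbits on $W$, the group $Z$ has $r$ generators, and the binding groups have order at most $m$, then there are at most $m^{nr}$ such classes.*

*Proof.* An element of $C_K(s(L))$ is determined by its action on one fibre over each $L$-orbit. So $|C_K(s(L))|\le m^n$. With Lemmas 2.1 and 2.2, this proves the first assertion.

Let $\Sigma$ be full. By Lemma 2.1 it contains a lift of $\sigma$, so after conjugating we may assume that $s(H)\le\Sigma$. By Lemmas 2.1 and 2.2 applied to $\Sigma$, the group $T_\Sigma=\Sigma\cap\widetilde Z$ maps onto $Z$. Since $\Sigma(T_\Sigma)\le\Sigma$, it is saturated. This gives the second assertion. It also shows that if $\Sigma$ is minimally full, then $\Sigma=\Sigma(T_\Sigma)$ and $T_\Sigma$ is minimal saturated.

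Conversely, let $T$ be minimal saturated and let $\Sigma\le\Sigma(T)$ be full. Conjugating within $\Sigma(T)$, assume that $s(H)\le\Sigma$. Then $T_\Sigma\le T$, so $T_\Sigma=T$ and $\Sigma=\Sigma(T)$.

Conjugate full subgroups are conjugate under $K$. Suppose that $\Sigma$ and $x\Sigma x^{-1}$ both contain $s(H)$, where $x\in K$. Then $x^{-1}sx=ysy^{-1}$ for some $y\in\Sigma\cap K$. The element $xy$ centralises $s(H)$ and conjugates $\Sigma$ to $x\Sigma x^{-1}$. This establishes the bijection.

Finally, a minimally full subgroup containing $s(H)$ is topologically generated by $s(H)$ and preimages in $\widetilde Z$ of the $r$ generators of $Z$. There are at most $m^{nr}$ choices for these. ∎

Our main task is now to establish (1) for totally categorical structures.

## 3. Modules and words for the ordered Boolean algebra

An *ordering* of a finite Boolean algebra is a linear order on its atoms. It induces an ordering of each subalgebra: two atoms of the subalgebra are compared by the first atoms lying beneath them. An *ordered Boolean algebra* is a Boolean algebra with compatible orderings of its finite subalgebras. Embeddings are required to preserve these.

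These are the naturally ordered algebras of [KPT]. The finite ones form a Fraïssé class. Its limit $\mathbb B$ is atomless and contains a copy of every countable ordered Boolean algebra. From now on $H=\operatorname{Aut}(\mathbb B)$.

By [KPT], the Graham–Rothschild theorem [GR] implies that $H$ is extremely amenable. So are its open subgroups $H_A$ [BPT]. As $H$ is oligomorphic on $\mathbb B$, each $H_A$ is oligomorphic on every smooth $H$-set with finitely many orbits.

Let $Y$ be a smooth $H$-set or $H$-module. For finite $B\le\mathbb B$, let $Y(B)$ be the set of fixed points of $H_B$. An embedding $e:B\to B'$ extends to an element of $H$, and so induces a well-defined injection $e_*:Y(B)\to Y(B')$. Taking direct limits defines $Y(\mathbb A)$, functorially, for every ordered Boolean algebra $\mathbb A$. We have $Y(\mathbb B)=Y$.

Fix a finite field $k$. Let $X$ be the Stone space of $\mathbb B$, and let
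$$V=C(X,k)$$
be the space of locally constant functions. Then $V(B)$ consists of the functions constant on the atoms of $B$. Indeed, if $v$ takes two values on an atom of $B$, split off from one of its level sets in that atom a piece which comes last, and give this piece the other value. This changes $v$ within its $H_B$-orbit. Consequently $V(\mathbb A)$ is the space of locally constant functions on the Stone space of $\mathbb A$. In particular it does not depend on the ordering of $\mathbb A$.

**Lemma 3.1.** *For every finite $A\le\mathbb B$, the module $V$ is injective among smooth $kH_A$-modules. So is $V/E$, for any finite $H_A$-submodule $E$.*

*Proof.* The trivial module $k$ is injective. Indeed, the linear extensions of an invariant form from a submodule make up a non-empty compact space, on which the group has a fixed point.

Let $Y'\le Y$ be smooth $kH$-modules and $f:Y'\to V$ a homomorphism. Let $\mathbb B^+$ be the algebra with Stone space $X\sqcup\{*\}$, the new atom being ordered last. The group $H$ acts on $\mathbb B^+$. Applying $f$ and evaluating at $*$ gives an invariant form on $Y'(\mathbb B^+)$. Extend it to an invariant form $\varphi$ on $Y(\mathbb B^+)$.

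For $t\in X$, the retraction sending $*$ to $t$ gives an embedding $e_t:\mathbb B\to\mathbb B^+$. Put
$$F(y)(t)=\varphi\big((e_t)_*y\big).$$
If $y\in Y(B)$, this depends only on the atom of $B$ containing $t$, so $F(y)\in V$. The map $F$ is linear and extends $f$. It is equivariant because $e_{ht}h=he_t$. Thus $V$ is injective for $H$.

Restriction to the open subgroup $H_A$ has an exact left adjoint, namely induction, and so preserves injectives. Finally, $H_A$ acts trivially on $E$. Hence $E$ is injective and $V/E$ is isomorphic to a summand of $V$. ∎

Fix a finite ordered algebra $A_0$. A *word* is the isomorphism type of a pair $(B,x)$, where $B$ is finite and $x:A_0\to B$ is an embedding. For an embedding $x:A_0\to\mathbb A$, write $\operatorname{age}(\mathbb A,x)$ for the set of words $(B,x)$ with $x(A_0)\le B\le\mathbb A$. A set of words is *hereditary* if it contains the age of each of its members.

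**Lemma 3.2.** *Hereditary sets satisfy the descending chain condition. Each is a finite union of sets $\operatorname{age}(\mathbb A,x)$ for which there are a finite $A\le\mathbb B$ and an ordered algebra $\mathbb B'$ such that:*

- *$\mathbb B'$ is the Boolean algebra $\mathbb B$ with a new, $H_A$-invariant ordering;*
- *$\mathbb A$ is an $H_A$-invariant subalgebra of $\mathbb B'$;*
- *$x(A_0)\subseteq A$.*

*Proof.* Regard the atoms $a_1<\dots<a_l$ of $A_0$ as letters. List the atoms of $B$ in order, and label each by the letter whose image contains it. This identifies words with strings
$$a_1u_1a_2u_2\cdots a_lu_l,\qquad u_i\in\{a_1,\dots,a_i\}^*.$$

If each $u_i$ is a subsequence of $u_i'$, then the first word lies in the age of the second: merge each unmatched position with the first occurrence of its letter. So a hereditary set $\mathcal D$ is downward closed in a product of subsequence orders. By Higman's lemma [Hi] this product is a well-quasi-order, which gives the chain condition.

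A downward closed subset of a finite product of well-quasi-orders is a finite union of products of downward closed sets. A downward closed set of strings is a finite union of concatenations of sets $\{a,\text{empty string}\}$ and $\Lambda^*$, where $\Lambda$ is a set of letters (see [ACBJ]). Hence $\mathcal D$ is a finite union of *patterns* $P_1\cdots P_r$, in which each $P_i$ is a single letter or some $\Lambda^*$ with $\Lambda\neq\emptyset$. The displayed letters $a_1,\dots,a_l$ are among the single letters.

Given a pattern, choose $A\le\mathbb B$ with atoms indexed by the pairs $(i,a)$ such that $a$ occurs in $P_i$. Call the union of the atoms with first index $i$ the *$i$th block*. Order the atoms of any finite $B\ge A$ first by their blocks, and within a block by the old ordering. These orderings are compatible and $H_A$-invariant, and they define $\mathbb B'$.

Let $\mathbb A$ be generated by $A$ and all elements beneath the blocks of the starred factors. Put $x(a)=\bigvee_i(i,a)$.

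For finite $A\le B\le\mathbb A$, the word $(B,x)$ belongs to the pattern. So $x$ is an embedding and $\operatorname{age}(\mathbb A,x)\subseteq\mathcal D$. In $\mathbb B$, any atom of a finite subalgebra can be split so that the new piece comes last. We can therefore append to a starred block any string in its letters. Thus $\operatorname{age}(\mathbb A,x)$ contains the pattern. ∎

## 4. Actions of $H$ on totally categorical structures

### 4.1. The structure theory

Let $M$ be totally categorical. We use the following results from [CHL] and [Z]; see also [AZ1] and [Hr].

Morley rank is finite. Every $\emptyset$-definable subset of $M^{eq}$ is stably embedded, so $\operatorname{Aut}(M)$ induces on it the closed group of all its elementary permutations. There is a $\emptyset$-definable strictly minimal set in $M^{eq}$ which is either a pure set or a projective space $P(V)$ over a finite field $k$. In the second case the induced group lies between $PGL(V)$ and $P\Gamma L(V)$.

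In the projective case we adjoin $V$ as a new sort, replacing $\operatorname{Aut}(M)$ by $\operatorname{Aut}(M)\times_{P\Gamma L(V)}\Gamma L(V)$. This is a finite cover, so it is again totally categorical, and it induces the original group on the original structure.

We may thus assume that there is a $\emptyset$-definable strongly minimal set $D$ on which $G=\operatorname{Aut}(M)$ induces either $\operatorname{Sym}(D)$ or, with $D=V$, a group between $GL(V)$ and $\Gamma L(V)$. In both cases we identify $D$ with $C(X,k)$, taking $k=\mathbb F_2$ for a pure set. A continuous homomorphism from $H_A$ to a group acting on $D$ is *standard* if the resulting action on $D$ is the natural one.

**Fact 4.1 (Coordinatisation).** *Let $a,c\in M^{eq}$ with $a\notin\operatorname{acl}(c)$. There are a tuple $c'\in\operatorname{acl}(c)$ extending $c$ and an element $b\in\operatorname{acl}(ac)\setminus\operatorname{acl}(c)$ such that either $b\in D$, or $D$ is a vector space and the locus of $b$ over $c'$ is a $c'$-definable torsor for $V/(V\cap\operatorname{acl}(c))$.*

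This form follows from [CHL] as follows. The coordinatisation theorem supplies $b$ with strictly minimal locus over some $c'$, and this locus is non-orthogonal to $D$. Non-orthogonal modular strictly minimal sets are in definable bijection. So if the locus is modular, we may take $b\in D$. Otherwise it is affine, and the projective space of its translations is in definable bijection with $P(V/(V\cap\operatorname{acl}(c)))$. The finitely many semilinear maps inducing this bijection are definable over $\operatorname{acl}(c)$.

Apply Fact 4.1 repeatedly to a representative $a$ of each $1$-type of $M$. The rank of $a$ drops each time, and eventually $a$ is algebraic. Adjoining the loci of the successive tuples, we obtain $\emptyset$-definable sets
$$D=M_0\subseteq M_1\subseteq\dots\subseteq M_n,\qquad M\subseteq\operatorname{dcl}(M_n).\tag{2}$$
Here $M_{i+1}\setminus M_i$ maps definably onto a $\emptyset$-definable subset $U$ of a power of $M_i$. Either the fibres are finite, or the fibre over $u$ is a torsor for $V/E_u$, where $E_u=V\cap\operatorname{acl}(u)$.

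Let $G_i$ be the group induced on $M_i$, so that $G_n\cong G$. In the first case $G_{i+1}$ is a finite cover of $M_i\sqcup U$. In the second case, choosing an origin in each fibre identifies $G_{i+1}$ with a closed subgroup of
$$\Big(\prod_{u\in U}V/E_u\Big)\rtimes G_i$$
which projects onto $G_i$. We call any such closed subgroup an *affine step* over $G_i$.

### 4.2. Affine steps

Let $\Gamma$ be an affine step over $G_i$, with kernel $K$. Let $\widehat\Gamma$ and $\widehat K$ be the preimages of $\Gamma$ and $K$ in $V^U\rtimes G_i$. Identify $V^U$ with $\operatorname{Hom}_k(kU,V)$, letting $G_i$ act semilinearly on $kU$ with the same field automorphisms as on $V$. Define a $G_i$-invariant subspace
$$N=\{\nu\in kU:\ z(\nu)\text{ takes finitely many values as }z\text{ ranges over }\widehat K\}.$$

**Lemma 4.2.** *The group $\widehat K$ contains $\operatorname{Hom}_k(kU/N,V)$, and its image $P$ in $\operatorname{Hom}_k(N,V)$ is compact.*

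*Proof.* Let $F\subseteq U$ be finite and let $\widehat K_F\le V\otimes k^F$ be the projection of $\widehat K$. The pointwise stabiliser of $F$ has open image in $G_0$. So $\widehat K_F$ is invariant under the pointwise stabiliser $GL(V)_{(E)}$ of some finite subspace $E$. Consider the subspace
$$\Lambda=\{\lambda\in k^F:V\otimes\lambda\subseteq\widehat K_F\}.$$

Take $z\in\widehat K_F$ and a linear form $\varphi$ on $V$ vanishing on $E$. The transvections $y\mapsto y+\varphi(y)v$ show that $v\otimes\varphi(z)\in\widehat K_F$ for all $v\in\ker\varphi$. The vectors $v$ with this property form a $GL(V)_{(E)}$-invariant additive group not contained in $E$, so they exhaust $V$. Thus $\varphi(z)\in\Lambda$. It follows that
$$V\otimes\Lambda\ \subseteq\ \widehat K_F\ \subseteq\ V\otimes\Lambda+E\otimes k^F.$$

Hence $N\cap kF=\Lambda^\perp$, and every map $kU\to V$ killing $N$ agrees on $F$ with an element of $\widehat K$. As $\widehat K$ is closed, the first assertion follows. It implies that $P$ is closed. By the definition of $N$, the group $P$ lies in a product of finite sets. ∎

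**Lemma 4.3.** *A standard homomorphism $\sigma:H_A\to G_i$ lifts to $\Gamma$, and any two lifts are conjugate under $K$. If $\sigma(H_A)$ is oligomorphic, so is the image of any lift.*

*Proof.* Let $Y$ be $N$ or $kU$. The group $\operatorname{Hom}_k(Y,V)\rtimes G_i$ acts on $V\oplus Y$, with $z(v,y)=(v+z(y),y)$. A lift of $\sigma$ to this group makes $V\oplus Y$ a smooth $kH_A$-module containing $V$. By Lemma 3.1 there is an invariant complement to $V$, which is the graph of some $z$. Therefore
$$\text{every lift of $\sigma$ to $\operatorname{Hom}_k(Y,V)\rtimes G_i$ has the form $z\sigma z^{-1}$.}\tag{3}$$

By Lemma 4.2, $\widehat\Gamma$ is the full preimage of a closed group $\Gamma'\le\operatorname{Hom}_k(N,V)\rtimes G_i$, whose kernel $P$ over $G_i$ is compact. By Lemma 2.1 and (3), $\sigma$ has a lift $z\sigma z^{-1}$ to $\Gamma'$. Extending $z$ linearly to $kU$ gives a lift to $\widehat\Gamma$, and hence to $\Gamma$.

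Now take two lifts to $\Gamma$. The kernel $\prod E_u$ of $\widehat\Gamma\to\Gamma$ is compact, so both lift to $\widehat\Gamma$. By Lemma 2.1, after conjugating by an element of $\widehat K$ we may assume that their images in $\Gamma'$ coincide. Write them as $z\sigma z^{-1}$ and $z'\sigma z'^{-1}$.

The restriction of $z-z'$ to $N$ is then $H_A$-equivariant. By Lemma 3.1 it extends to an equivariant map $f:kU\to V$. The element $z-z'-f$ kills $N$, so it lies in $\widehat K$, and it conjugates the second lift to the first.

Finally, by (3), the action of a lift on $\bigsqcup_u V/E_u$ is isomorphic to a quotient of the product action on $V\times U$. This proves the last assertion. ∎

### 4.3. Lifting and changing the ordering

**Proposition 4.4.** *There is a standard homomorphism $\sigma:H\to G$, and its image is oligomorphic. For each finite $A$, any two standard homomorphisms $H_A\to G$ are conjugate.*

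*Proof.* Ascend (2), using Lemma 2.1 at the finite steps and Lemma 4.3 at the affine steps. At each step the number of orbits stays finite. ∎

Fix such a $\sigma$. It makes $M^{eq}$ a smooth $H$-set, so the construction of Section 3 applies to it.

**Lemma 4.5.** *Let $\mathbb B'$ be the algebra $\mathbb B$ with a new, $H_A$-invariant ordering, and let $j:\mathbb B'\to\mathbb B$ be an embedding. There is an $H_A$-equivariant map $\theta:M^{eq}(\mathbb B')\to M^{eq}$ such that $\theta(\bar y)$ and $j_*(\bar y)$ lie in the same $G$-orbit for every finite tuple $\bar y$.*

*Proof.* Let $M'$ be the image of $j_*$. It consists of the elements fixed by $H_B$ for some finite $B\le j(\mathbb B')$. It is algebraically closed, since $H_B$ acts trivially on finite sets, and it has infinite intersection with $D$.

We show by induction on the rank that every type $\operatorname{tp}(a/c)$ with $c\in M'$ is realised in $M'$. For positive rank, take $b$ and $c'$ from Fact 4.1. Then $c'\in M'$.

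If $b\in D$, its type over $c'$ is realised in $M'\cap D$ by strong minimality. Otherwise its locus is a torsor for some $V/E$. Choose a finite $B\le j(\mathbb B')$ such that $H_B$ fixes $c'$. The torsor defines an extension of $k$ by $V/E$ as smooth $kH_B$-modules. This splits by Lemma 3.1, so $H_B$ fixes a point of the torsor.

In either case, after moving $ab$ over $c'$, we have $b\in M'$. The rank of $a$ over $bc'$ is smaller, and the induction applies.

Thus $M'\prec M^{eq}$, and $j_*$ makes $M^{eq}(\mathbb B')$ a countable model of the theory. The group $H_A$ acts smoothly on this model. It acts by automorphisms, since $j_*(h\bar y)$ and $j_*(\bar y)$ lie in the same $H$-orbit.

The identification $D(\mathbb B')=D$ is equivariant. It is elementary because $j_*$ is an injective linear map on $D$. By countable categoricity and stable embeddedness it extends to an isomorphism $M^{eq}(\mathbb B')\to M^{eq}$. This transports the action of $H_A$ to a standard homomorphism $H_A\to G$. By Proposition 4.4, composing the isomorphism with an element of $G$ makes it equivariant. ∎

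## 5. Full subgroups of covers

We keep $M$, $G$ and $\sigma$ as in Section 4.

### 5.1. Generators for kernels

Kernels can form infinite ascending chains. The next result shows that, even so, a single open subgroup of $H$ fixes enough elements of a kernel to generate it.

**Proposition 5.1.** *Let $W\subseteq M^{eq}$ be $\emptyset$-definable and let $\Gamma$ be a finite cover of $W$ with kernel $K$. Let $s:H\to\Gamma$ lift the action of $H$ on $W$.*

1. *The closed subgroups of $K$ normalised by $s(H)$ satisfy the descending chain condition.*
2. *For some finite $A$, the only full subgroup containing $s(H)$ and $C_K(s(H_A))$ is $\Gamma$.*

*Proof.* Choose a finite $W_0\subseteq W$ meeting every $H$-orbit. Let $F$ be the union of the fibres over $W_0$, and choose $A_0$ so that $H_{A_0}$ fixes $F$ pointwise. For an embedding $x$ of $A_0$, put $W_x=x_*W_0$ and $F_x=x_*F$. We identify $F_x$ with $F$ by means of $x_*$.

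By extreme amenability there is an $H$-invariant linear order on the embeddings $A_0\to\mathbb B$. It orders the embeddings of $A_0$ into any ordered Boolean algebra, functorially.

Let $K'\le K$ be closed and normalised by $s(H)$. For finite $B\le\mathbb B$ and $x:A_0\to B$, define $K'[B,x]\le\operatorname{Sym}(F)$ as follows. It is the group induced on $F_x$ by those elements of $K'$ which are trivial on $F_y$ for every $y:A_0\to B$ with $y<x$.

This group depends only on the word $(B,x)$, and it decreases as $B$ grows. So for each $J\le\operatorname{Sym}(F)$ the set
$$\mathcal D_J(K')=\{(B,x):K'[B,x]\ge J\}$$
is hereditary. The group induced by $K'$ on $\bigcup_{x:A_0\to B}F_x$ has order $\prod_x|K'[B,x]|$. Hence two nested closed subgroups with the same sets $\mathcal D_J$ are equal. Part 1 now follows from Lemma 3.2.

For part 2, use Lemma 3.2 to write each $\mathcal D_J(K)$ as a finite union of ages. Let $A$ contain all the finitely many finite subalgebras involved. Let $\Sigma$ be a full subgroup containing $s(H)$ and $C_K(s(H_A))$, and put $K'=\Sigma\cap K$. It suffices to show that each of the chosen sets $\operatorname{age}(\mathbb A,x)\subseteq\mathcal D_J(K)$ lies in $\mathcal D_J(K')$.

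For $S,T\subseteq W$ with $T$ finite, let $K'(S,T)$ be the group induced over $T$ by the elements of $K'$ which are trivial over $S$. By compactness,
$$K'(S,T)=K'(S_0,T)\quad\text{for all sufficiently large finite }S_0\subseteq S.$$
Since $\Sigma$ is full and normalises $K'$, the order of $K'(S_0,T)$ depends only on the $G$-orbit of $(S_0,T)$. The same statements hold for $K$.

Let $\mathbb B'\ge\mathbb A$ be as in Lemma 3.2, and let $j,\theta$ be as in Lemma 4.5. Inside $W(\mathbb B')$ put
$$S=\bigcup\{W_y:\ y:A_0\to\mathbb A,\ y<x\},\qquad T=W_x.$$
Both sets are $H_A$-invariant, and hence so are $\theta S$ and $\theta T$. As $\theta T$ is finite, $s(H_A)$ fixes the fibres over it pointwise.

Consider the elements of $K$ which are trivial over $\theta S$ and induce a given member of $K(\theta S,\theta T)$. They form a non-empty compact set, invariant under conjugation by $s(H_A)$. A fixed point belongs to $C_K(s(H_A))\le K'$. Therefore
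$$K'(\theta S,\theta T)=K(\theta S,\theta T).$$

By Lemma 4.5, replacing $\theta$ by $j_*$ changes the order of neither group. So $K'(j_*S,j_*T)=K(j_*S,j_*T)$. This says that $K'[B,x]=K[B,x]\ge J$ for all sufficiently large finite $B\le\mathbb A$. Since $\mathcal D_J(K')$ is hereditary, it contains $\operatorname{age}(\mathbb A,x)$. ∎

**Corollary 5.2.** *Let $U$ be a smooth $G$-set with finitely many orbits and $(R_u)_{u\in U}$ a smooth equivariant family of finite abelian groups. Every closed $G$-submodule $R\le\prod_uR_u$ has the descending chain condition on closed submodules. For some finite $A$, it is generated as a closed $G$-module by its $H_A$-fixed points.*

*Proof.* Identify $U$ with a $\emptyset$-definable subset of $M^{eq}$, and apply Proposition 5.1 to the cover $R\rtimes G$ of $M\sqcup U$. ∎

Taking annihilators in $k^U$, we see that the invariant subspaces of $kU$ satisfy the ascending chain condition. In particular, the space $N$ of Lemma 4.2 is spanned by finitely many $G$-orbits. Evaluation on these orbits embeds $P$ in a product of finite groups, so Corollary 5.2 applies to $P$ as well.

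### 5.2. Minimally full subgroups of finite covers

**Theorem 5.3.** *For some finite $A$, the group $G$ is topologically generated by $\sigma(H)$ and $C_G(\sigma(H_A))$.*

*Proof.* We prove this for each $G_i$ in turn. Enlarging $A$ enlarges the centraliser, so we may do so freely.

*The group $G_0$.* Suppose that $D$ is a pure set. Choose $A$ so that $H_A$ fixes a representative of each $H$-orbit on pairs. The corresponding transpositions centralise $H_A$, and their $H$-conjugates generate a dense subgroup of $\operatorname{Sym}(D)$.

Suppose instead that $D$ is a vector space. For non-zero $a\in\mathbb B$, let $t_a\in X$ be the point which, for every finite $B\ni a$, lies in the first atom of $B$ beneath $a$. For disjoint non-zero $a,b$ and $\lambda\in k$, consider the transvection
$$v\mapsto v+\lambda\,v(t_a)\,1_b.$$
It centralises $H_A$ when $a,b\in A$. If $A$ has three atoms, every such transvection is $H$-conjugate to one with $a,b\in A$.

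As $a,b$ range over the atoms of a finite $B$, these maps preserve $V(B)$ and induce generators of $SL(V(B))$. So they generate a dense subgroup of $GL(V)$. Field automorphisms, acting on the values of functions, centralise all of $H$. This deals with $G_0$.

For the induction, let $\Sigma\le G_{i+1}$ be topologically generated by the image of $H$ and the centraliser of the image of $H_A$. By Lemmas 2.1, 4.3 and 2.2, for large $A$ the image of $\Sigma$ in $G_i$ is dense.

*A finite step.* The image is also closed, so $\Sigma$ is full. By Proposition 5.1, $\Sigma=G_{i+1}$ for large $A$.

*An affine step.* Use the notation of Section 4.2. Since $K$ is abelian and $\Sigma$ has dense image, $\Sigma\cap K$ is a closed $G$-submodule. Let $Q\le\widehat K$ be its preimage. Then $Q$ contains every $H_A$-fixed point of $\widehat K$. We show that $Q=\widehat K$ for large $A$.

Let $R=N^\perp\le k^U$. By Corollary 5.2, choose $B$ so that both $R$ and $P$ are generated by their $H_B$-fixed points. Take $A\ge B$ so that $H_A$ fixes a representative of each $H_B$-orbit on $V$.

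If $\varphi\in R$ is $H_B$-fixed, then $Q$ contains $\varphi\otimes v$ for these representatives $v$, and hence for all $v\in V$. So the closed $G$-submodule
$$\{\varphi\in R:\varphi\otimes V\subseteq Q\}$$
is all of $R$. Maps of finite rank are dense, so $Q\ge\operatorname{Hom}_k(kU/N,V)$.

The image of $Q$ in $P$ is therefore a closed submodule. By Lemma 3.1, each $H_B$-fixed point of $P$ extends to an equivariant map $kU\to V$. This map lies in $\widehat K$ by Lemma 4.2, and thus in $Q$. Hence $Q$ maps onto $P$, and $Q=\widehat K$.

It follows that $\Sigma\ge K$. The image of $\Sigma$ in $G_i$ is then closed as well as dense, so $\Sigma=G_{i+1}$. ∎

*Proof of Theorem 1.1.* The conclusion of Theorem 5.3 passes to continuous images of $G$. In particular it holds for the structure with which we began, before $V$ was adjoined. Apply Theorem 2.3 with $L=H_A$. ∎

For a projective space and its Grassmannians the data are explicit: $\sigma$ is induced by the action on $C(X,k)$, and $A$ may be any subalgebra with three atoms.

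**Corollary 5.4.** *Let $W$, $G=\operatorname{Aut}(W)$ and $c$ be as in Theorem 1.1.*

1. *If $B$ is a finite abelian group and $K'\le K$ are closed $G$-submodules of $B^W$, then $|H^1_c(G,K/K')|\le|B|^c$.*
2. *Suppose that a finite cover has abelian kernel $K$, binding groups of order at most $m$, and class $e\in H^2_c(G,K)$. Among the closed submodules $K'\le K$ for which $e$ comes from $H^2_c(G,K')$, at most $m^c$ are minimal.*

*Proof.* The group $H^1_c(G,K/K')$ parametrises the conjugacy classes of full subgroups of $K\rtimes G$ with kernel $K'$. Each such subgroup is $K'\Sigma$ with $\Sigma$ minimally full. This proves part 1.

By [EP, Theorem 2.1], the submodules in part 2 are the kernels of full subgroups. The minimal ones are therefore kernels of minimally full subgroups. ∎

### 5.3. Affine covers and towers

Call a closed subgroup of an affine step *full* if it projects onto the base group.

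**Lemma 5.5.** *An affine step $\Gamma$ over $G_i$ has finitely many full subgroups such that every full subgroup contains a conjugate of one of them.*

*Proof.* Take $A$ from Theorem 5.3 for $G_i$, and put $Z=C_{G_i}(\sigma(H_A))$. Fix a lift $s:H\to\Gamma$. By Lemma 4.3, $s(H_A)$ is oligomorphic, so its centraliser $\widetilde Z$ is finite.

A full subgroup is itself an affine step. By Lemmas 4.3 and 2.2, it has a conjugate containing $s(H)$ and some $T\le\widetilde Z$ which maps onto $Z$. It is enough to show that, for fixed $T$, there is a least full subgroup containing $s(H)$ and $T$.

Full subgroups satisfy the descending chain condition. Indeed, along a descending chain the spaces $N$ increase and so stabilise. After that the groups $P$ stabilise, by Corollary 5.2.

It remains to show that if $\Sigma,\Sigma'$ are full and contain $s(H)$ and $T$, then $\Sigma\cap\Sigma'$ is full. Let $K,K'$ be their kernels, with associated spaces $N,N'$. By Lemma 4.2, $\widehat K+\widehat K'$ contains $\operatorname{Hom}_k(kU/(N\cap N'),V)$ and has compact image in $\operatorname{Hom}_k(N\cap N',V)$. Hence $K+K'$ is closed.

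For $g\in G_i$, choose preimages $\gamma\in\Sigma$ and $\gamma'\in\Sigma'$. The class of $\gamma^{-1}\gamma'$ modulo $K+K'$ depends only on $g$. It varies continuously with $g$, because both projections are open. It vanishes on the dense subgroup $\langle\sigma(H),Z\rangle$, and so vanishes everywhere. We can therefore always choose $\gamma=\gamma'$. ∎

*Proof of Theorem 1.2.* Choose the strictly minimal set inside $W^{eq}$. In the projective case, adjoin $V$ to both $M$ and $W$. A finite list for the enlarged pair gives one for the original pair: pull back the automorphism group of an expansion, find a listed group inside a conjugate of it, and project.

Construct the chain (2) starting from $M_0=W\cup D$. Call a subgroup of $G_i$ *admissible* if it induces $G_0$ on $M_0$ and is the automorphism group of a totally categorical structure on $M_i$. We show by induction that there is a finite list of admissible subgroups of $G_i$ such that every admissible subgroup contains a conjugate of a listed one. This is trivial for $i=0$, and for $i=n$ it is the theorem.

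An admissible subgroup of $G_{i+1}$ restricts to an admissible subgroup of $G_i$, by stable embeddedness. Conversely, a closed subgroup of $G_{i+1}$ which projects onto an admissible group is admissible. This is the standard fact that finite and affine covers preserve total categoricity (see [AZ2]): the group contains an oligomorphic lift of $H$, the base is stably embedded, and each fibre is finite or, over a parameter, in definable bijection with a quotient of $V$.

Let $\Sigma\le G_{i+1}$ be admissible. After conjugation, its restriction to $M_i$ contains a listed group $\Delta$. The part of $\Sigma$ above $\Delta$ is a full subgroup of the preimage of $\Delta$ in $G_{i+1}$. That preimage is a finite cover or an affine step over the totally categorical structure with group $\Delta$. Theorem 1.1 or Lemma 5.5 supplies a finite list of its full subgroups. The union of these lists, over the finitely many $\Delta$, completes the induction. ∎
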